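\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}

\begin{document}

\title{On the weak Harnack inequality for double-phase parabolic equations in the whole supercritical range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the weak Harnack inequality for unbounded non-negative super-solutions of double-phase parabolic equations with $\frac{2n}{n+1}<p<q$, including the mixed case $p<2<q$. The coefficient is only measurable in time. We assume either a weak $L^s$ bound or a bound at the initial time level alone. The range of $p$ and the critical value of $s$ are shown to be sharp.
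\end{abstract}

\section{Introduction}

This paper deals with pointwise lower bounds for super-solutions of
\begin{equation}\label{eq}
u_t-\dv\mathbb A(x,t,\nabla u)=0\quad\text{in }\Omega_T:=\Omega\times(0,T),
\end{equation}
where $\Omega\subset\mathbb R^n$ is a domain. The Carath\'eodory field $\mathbb A$ need not be monotone. With positive constants $K_1,K_2$, it satisfies
\begin{equation}\label{str}
\mathbb A(x,t,\xi)\cdot\xi\ge K_1\varphi(x,t,|\xi|),\qquad
|\mathbb A(x,t,\xi)|\le K_2\,g(x,t,|\xi|),
\end{equation}
where
\begin{equation}\label{range}
\varphi(x,t,y):=y^p+a(x,t)y^q,\quad g(x,t,y):=y^{p-1}+a(x,t)y^{q-1},\quad \frac{2n}{n+1}<p<q .
\end{equation}
The coefficient $a\ge0$ is measurable and locally bounded. We ask for regularity in the space variable only:
\begin{itemize}
\item[$(A_x)$] there are $A>0$ and $\alpha\in(0,1]$ such that $|a(x,t)-a(y,t)|\le A|x-y|^\alpha$ for all $x,y\in\Omega$ and a.a.\ $t$.
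\end{itemize}

In the elliptic theory, Ok \cite{Ok} related the admissible gap $q-p$ to the integrability of the solution. Benyaiche, Harjulehto, H\"ast\"o and Karppinen \cite{BHHK} proved the corresponding weak Harnack inequality and its sharpness. For parabolic equations with $p$-growth, the weak Harnack inequality is due to Kuusi \cite{Kuu} when $p>2$ (see also \cite{DGV}). For $\frac{2n}{n+1}<p<2$ see Gianazza, Liao and Lukkari \cite{GLL}.

The closest earlier result is that of Savchenko, Skrypnik and Yevgenieva \cite[Theorem 1.1]{SSY}. They proved the weak Harnack inequality for \eqref{eq} when $2<p<q<p+\alpha$, the coefficient $a$ is H\"older continuous in space and time, and $u\in L^s(\Omega_T)$ with
\[
s\ge s_*:=p-2+\frac{(q-p)(n+p)}{\alpha+p-q}.
\]
They left the case $p<2<q$ open. The later application of a weak Harnack inequality to boundary regularity in \cite{CHS} also has $p>2$.

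More is known for bounded solutions. Buryachenko and Skrypnik \cite{BS} obtained continuity and Harnack type estimates for $\frac{2n}{n+1}<p<q$, in a form that depends on the value of $a$ at the point considered. Further Harnack inequalities are in \cite{Skr} (singular case) and \cite{SSY2} (degenerate case). Kim, Moring and S\"arki\"o \cite{KMS} proved H\"older continuity for $2\le p<q\le p+\alpha$ and $a\in C^{\alpha,\alpha/2}$. Measurable coefficients that depend on time alone appear in Oh's work \cite{Oh} on gradient regularity for $p\ge2$.

We use the same notion of super-solution as \cite{SSY}. A function $u\in C_{\rm loc}(0,T;L^2_{\rm loc}(\Omega))\cap L^q_{\rm loc}(0,T;W^{1,q}_{\rm loc}(\Omega))$ is a weak super-solution of \eqref{eq} if
\[
\int_E u\zeta\,dx\Big|_{\tau_1}^{\tau_2}+\int_{\tau_1}^{\tau_2}\!\!\int_E\{-u\zeta_t+\mathbb A(x,t,\nabla u)\cdot\nabla\zeta\}\,dx\,dt\ge0
\]
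whenever $E\Subset\Omega$ is open, $[\tau_1,\tau_2]\subset(0,T)$ and $0\le\zeta\in W^{1,2}(\tau_1,\tau_2;L^2(E))\cap L^q(\tau_1,\tau_2;W_0^{1,q}(E))$. It is a weak solution if equality always holds. Infima of $u$ are essential infima.

Fix a cylinder $Q:=B_{8\rho}(x_0)\times(t_0,t_1)\Subset\Omega_T$ and a function $\bar a\in L^\infty(t_0,t_1)$ such that
\begin{equation}\label{abar}
0\le\bar a(t)-a(x,t)\le A(16\rho)^\alpha\quad\text{a.e. in }Q .
\end{equation}
One may always take $\bar a(t)=\sup_{B_{8\rho}(x_0)}a(\cdot,t)$. In the following theorem the principal choice of $f$ is $f=u(\cdot,t_0)$.

\begin{theorem}\label{main}
Assume \eqref{str}, \eqref{range} and $(A_x)$. Let $u$ be a weak super-solution of \eqref{eq} which is non-negative in $Q$. Let $0\le f\le u(\cdot,t_0)$ in $B_\rho(x_0)$ and $\I:=\fint_{B_\rho(x_0)}f\,dx>0$. Suppose that, for some $d>0$, one of the following conditions holds:
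\begin{itemize}
\item[$(i)$] $q<p+\alpha$, $\rho\le1$, and for some $s\ge\max\{s_*,\frac{n(2-p)}p\}$
\[
\sup_{h>0}h^s\,|Q\cap\{u>h\}|\le d^s;
\]
\item[$(ii)$] for some $\sigma\ge1$ with $\sigma>\frac{n(q-p)}{p+\alpha}$
\[
\rho^{\alpha+p-q}\Big(\fint_{B_\rho(x_0)}f^\sigma dx\Big)^{\frac{q-p}\sigma}\le d .
\]
\end{itemize}
Then there are $b_1,b_2>0$ and $C\ge1$, depending only on $n,p,q,K_1,K_2,A,\alpha,d$ and on $s$ or $\sigma$, such that
\begin{equation}\label{wh}
\I\le C\inf_{B_{4\rho}(x_0)}u(\cdot,t_1),
\end{equation}
provided that
\begin{equation}\label{window}
1\le\int_{t_0}^{t_1}\Big(\frac{\I^{p-2}}{b_1\rho^p}+\bar a(t)\frac{\I^{q-2}}{b_2\rho^q}\Big)dt\le2 .
\end{equation}
If $p>2$ or $q\le2$, one can take $b_1=b_2$.
\end{theorem}

\begin{remark}
Case $(i)$ uses $(A_x)$ only through \eqref{abar}, and it needs $\rho\le1$ only when $s>s_*$. The number $n(2-p)/p$ is less than $1$ and imposes nothing when $p\ge2$.

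To recover \cite[Theorem 1.1]{SSY} for $\rho\le1$, let $p>2$ and let $\bar a$ be the maximum of $a$ over $B_{14\rho}(x_0)\times(t_0,t_0+(14\rho)^2)$. Then \eqref{window} becomes $b_1\theta\le t_1-t_0\le2b_1\theta$ with $\theta^{-1}=\I^{p-2}\rho^{-p}+\bar a\,\I^{q-2}\rho^{-q}$, which is the waiting time of that paper. If $\I\ge(2b_1)^{1/(p-2)}\rho$, then $t_1-t_0\le\rho^2$, and the oscillation condition assumed there gives \eqref{abar}. With $\bar a(t)=\sup_{B_{8\rho}(x_0)}a(\cdot,t)$, no lower bound on $\I/\rho$ is needed at all.
\end{remark}

\begin{remark}
Condition $(ii)$ involves no space-time norm of $u$. For $\rho\le1$ it follows from a bound on $\|u(\cdot,t_0)\|_{L^\sigma}$ if $q\le p+\frac{\alpha\sigma}{n+\sigma}$. It follows from a bound on $\|u(\cdot,t_0)\|_{L^\infty}$ if $q\le p+\alpha$.

If $q<p+\frac{p+\alpha}n$, we may take $\sigma=1$ and let $f$ be a multiple of $u(\cdot,t_0)$. Then \emph{every} non-negative super-solution satisfies the theorem with
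\[
\I=\min\Big\{\fint_{B_\rho(x_0)}u(x,t_0)\,dx,\ \rho^{1-\frac\alpha{q-p}}\Big\}
\]
and with constants independent of $u$. For $n\le3$ this range contains all the exponents $2<p<q<p+\alpha$ of \cite{SSY}.
\end{remark}

The two principal restrictions in Theorem \ref{main} cannot be relaxed.

\begin{proposition}\label{sharp}
For the model field $\mathbb A=(|\xi|^{p-2}+a|\xi|^{q-2})\xi$, the assertion of Theorem \ref{main} is false, whatever the constants $b_1,b_2,C$, in each of the following situations:
\begin{itemize}
\item[(a)] $0<s<s_*$ in $(i)$, even if $\|u\|_{L^s(\Omega_T)}\le1$ and $a$ is independent of $t$;
\item[(b)] $n\ge2$ and $1<p\le\frac{2n}{n+1}$, even if $a\equiv0$ and $0\le u\le1$.
\end{itemize}
\end{proposition}

We do not claim that the side conditions $s\ge n(2-p)/p$ and $\sigma>n(q-p)/(p+\alpha)$ are optimal.

For bounded solutions, Theorem \ref{main} yields estimates that are uniform across the phases and need no continuity of $a$ in time. Put
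\[
\Gamma_{x,\rho,k}(t):=\frac{k^{p-2}}{b_1\rho^p}+\frac{k^{q-2}}{b_2\rho^q}\sup_{B_{8\rho}(x)}a(\cdot,t).
\]

\begin{theorem}\label{harnack}
Assume \eqref{str}, \eqref{range}, $(A_x)$ and $q\le p+\alpha$. Every weak solution with $|u|\le L$ is locally H\"older continuous. Moreover, there are $b_1,b_2,c,C_1>0$, depending only on $n,p,q,K_1,K_2,A,\alpha,L$, with the following property. Suppose that $u\ge0$, $k:=c\,u(x_0,t_0)>0$, $\rho\le1$, $B_{8\rho}(x_0)\times(t_-,t_1)\Subset\Omega_T$, and
\[
\int_{t_-}^{t_0}\Gamma_{x_0,\rho,k}\,dt=\frac12,\qquad 1\le\int_{t_0}^{t_1}\Gamma_{x_0,\rho,k}\,dt\le\frac32 .
\]
Then $u(x_0,t_0)\le C_1\inf_{B_{4\rho}(x_0)}u(\cdot,t_1)$.
\end{theorem}

The difficulty of the case $p<2<q$ is that the two phases make opposite demands. A degenerate diffusion needs a long time to spread positivity, while a singular one may extinguish the solution during that time. This is why \eqref{window} has two weights, with $b_2$ large and $b_1$ small.

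Section \ref{s2} contains the preliminary estimates and constructs an auxiliary solution lying below $u$. Auxiliary solutions go back to Maz'ya and Landis, and were used for double-phase equations with a monotone field in \cite{SSY2}. We avoid that assumption by replacing $\mathbb A$ with a monotone field that agrees with it at $\nabla u$.

Section \ref{s3} proves an expansion of positivity that does not depend on the signs of $p-2$ and $q-2$. It combines two known ideas. One is the division of $u$ by a decreasing function of time, due to DiBenedetto, Gianazza and Vespri \cite{DGV1}. The other is Chen and DiBenedetto's use of differential inequalities at successive levels, see \cite[Chapter IV]{DiB}. We do not separate the phases. Instead we show that the times at which the upper and lower diffusivities fail to be comparable have small total weight.

Theorem \ref{main} is proved in Section \ref{s4}. There, truncation estimates in the manner of Boccardo and Gallou\"et \cite{BG} replace the hot and cold alternatives and the Moser iteration of \cite{Kuu,SSY}. As in \cite{SSY}, the $L^s$ bound is used to absorb the oscillation of $a$ by interpolation. Sections \ref{s5} and \ref{s6} prove Theorem \ref{harnack} and Proposition \ref{sharp}.

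\section{Auxiliary material and integral estimates}\label{s2}

\subsection{Normalization}

By the \emph{data} we mean the parameters listed in Theorem \ref{main}. The letter $\gamma$ denotes constants that depend only on the data, unless we say otherwise. In particular, they do not depend on $\sup a$. We write $B_r=B_r(0)$.

Replace $u$ by $\I^{-1}u(x_0+\rho x,t_0+\rho^p\I^{2-p}t)$ and rescale $f$ accordingly. The new function is a super-solution of an equation satisfying \eqref{str} with the same $K_1,K_2$, and with $a,\bar a$ multiplied by $(\I/\rho)^{q-p}$. Set $M:=A(16\rho)^\alpha(\I/\rho)^{q-p}$. Keeping the old letters, we have $Q=B_8\times(0,t_1)$ and
\begin{equation}\label{norm}
0\le f\le u(\cdot,0),\quad\fint_{B_1}f\,dx=1,\quad \bar a-M\le a\le\bar a,\quad |a(x,t)-a(y,t)|\le M|x-y|^\alpha .
\end{equation}
In case $(i)$ we have $s>0$, and $s\ge s_*$ gives
\begin{equation}\label{theta}
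0<\vartheta:=\frac{q-p}{s-p+2}\le\frac{\alpha+p-q}{n+p}<\frac1{n+p}<\frac12 .
\end{equation}
The new function satisfies $h^s|Q\cap\{u>h\}|\le d^s\rho^{-n-p}\I^{p-2-s}$. Since $\rho^{(\alpha+p-q)/\vartheta-n-p}\le1$, it follows that
\begin{equation}\label{Hi}
|Q\cap\{u>h\}|\le NM^{-1/\vartheta}h^{-s}\quad\text{for all }h>0,
\end{equation}
with $N$ depending only on the data. In case $(ii)$ we have instead
\begin{equation}\label{Hii}
M\le M\Big(\fint_{B_1}f^\sigma dx\Big)^{\frac{q-p}\sigma}\le N .
\end{equation}
Until the end of Section \ref{s4} we assume \eqref{norm} together with \eqref{Hi} or \eqref{Hii}. For $0<k\le1$ these assumptions are preserved, with the same $f$ and $N$, by the substitution
\begin{equation}\label{scale}
u\mapsto k^{-1}u(x,k^{2-p}t),
\end{equation}
which multiplies $a$, $\bar a$ and $M$ by $k^{q-p}$.

For $\ell>0$ define
\[
\psi(t,\ell):=\ell^{p-2}+\bar a(t)\ell^{q-2},\qquad
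\psi^-(t,\ell):=\ell^{p-2}+(\bar a(t)-M)_+\ell^{q-2},
\]
\[
R(t):=\int_0^t\bar a\,d\tau,\qquad \Theta(t,\ell):=\int_0^t\psi(\tau,\ell)\,d\tau=\ell^{p-2}t+\ell^{q-2}R(t).
\]
A \emph{level} on $[\tau',\tau'']\subset[0,t_1]$ is a non-increasing Lipschitz function $\ell:[\tau',\tau'']\to(0,1]$. Test functions that depend on the solution are justified by Steklov averaging in the usual way.

\subsection{Local energy estimate}

\begin{lemma}\label{energy}
Let $\ell$ be a level on $[\tau',\tau'']$ and $z:=(1-u/\ell)_+$. Let $0\le\zeta\le1$ be Lipschitz and vanish for $|x|\ge7$. Then, with time integrals over $(\tau',\tau'')$,
\[
\int z^2\zeta^q dx\Big|_{\tau'}^{\tau''}+\frac1\gamma\iint\psi^-(t,\ell)|\nabla z|^p\zeta^q\,dx\,dt
\le\gamma\iint_{\{z\zeta>0\}}\big\{\psi(t,\ell)(1+|\nabla\zeta|^q)+|\zeta_t|\big\}dx\,dt .
\]
\end{lemma}

\begin{proof}
Since $u\ge0$ and $\ell'\le0$, the function $U=u/\ell$ satisfies $U_t\ge\dv(\ell^{-1}\mathbb A(x,t,\ell\nabla U))$ weakly. Test with $z\zeta^q$ and use \eqref{str}, Young's inequality and $0\le z\le1$. This gives the assertion with $\ell^{p-2}|\nabla z|^p+a\ell^{q-2}|\nabla z|^q$ in place of $\psi^-|\nabla z|^p$. It remains to use $(\bar a-M)_+\le a\le\bar a$ and the inequality $|\nabla z|^q\ge|\nabla z|^p-1$ on $\{z>0\}$.
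\end{proof}

\subsection{Exceptional times}

For a level $\ell$ on $[\tau',\tau'']$ put
\[
E_\ell:=\{t\in[\tau',\tau'']:\psi(t,\ell(t))<2M\ell(t)^{q-2}\},\qquad
\E(\ell):=\int_{E_\ell}\psi(t,\ell)^2\ell^{2-p}\,dt .
\]
Since $\psi^-\ge\psi-M\ell^{q-2}$ and $\psi\ge\ell^{p-2}$, we have
\begin{equation}\label{good}
\psi(t,\ell)\le2\psi^-(t,\ell)\quad\text{for }t\notin E_\ell,\qquad \int_{E_\ell}\psi(t,\ell)\,dt\le\E(\ell).
\end{equation}

\begin{lemma}\label{bad}
For all $\beta,\varepsilon>0$ there is $\lambda_0\in(0,1)$, depending only on the data, $\beta$ and $\varepsilon$, with the following property. If a level $k$ satisfies
\begin{equation}\label{meas}
|B_2\cap\{u(\cdot,t)\ge k(t)\}|\ge\beta\quad\text{for all }t\in[\tau',\tau''],
\end{equation}
then $\E(\lambda k)\le\varepsilon$ for $0<\lambda\le\lambda_0$.
\end{lemma}

\begin{proof}
Let $\ell=\lambda k$. On $E_\ell$ we have $M\ell^{q-p}>\frac12$ and $\psi^2\ell^{2-p}\le4(M\ell^{q-p})^2\ell^{p-2}$. Under \eqref{Hii}, the set $E_\ell$ is therefore empty once $N\lambda^{q-p}\le\frac12$.

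Assume \eqref{Hi}. Let $h_i=2^i(2M)^{-1/(q-p)}$ and $T_i=\{t:h_i<\ell(t)\le h_{i+1}\}$ for $i\ge0$. These sets cover $E_\ell$. By \eqref{meas},
\[
\beta|T_i|\le|Q\cap\{u>h_i/\lambda\}|\le N\lambda^sM^{-1/\vartheta}h_i^{-s}
=N\lambda^sh_i^{2-p}(Mh_i^{q-p})^{-1/\vartheta}.
\]
Since $Mh_i^{q-p}=2^{i(q-p)-1}$ and $\vartheta<\frac12$, we get
\[
\E(\ell)\le\frac\gamma\beta\lambda^s\sum_{i\ge0}(Mh_i^{q-p})^{2-1/\vartheta}\le\frac\gamma\beta\lambda^s .\qedhere
\]
\end{proof}

\subsection{De Giorgi type lemma}

\begin{lemma}\label{DG}
For $\eta\in(0,1]$ there is $\nu_0\in(0,1)$, depending only on the data and $\eta$, such that the following holds. Let $\ell$ be a level on $[\tau',\tau'']$ with
\[
\int_{\tau'}^{\tau''}\psi(t,\ell)\,dt\ge\eta,\qquad\E(\ell)\le1,\qquad
\sup_{\tau'\le t\le\tau''}|B_6\cap\{u(\cdot,t)<\ell(t)\}|\le\nu_0 .
\]
Then $u(\cdot,\tau'')\ge\frac12\ell(\tau'')$ a.e.\ in $B_4$.
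\end{lemma}

\begin{proof}
In this proof $\gamma$ may depend on $\eta$, and $\psi,\psi^-$ are evaluated at $(t,\ell(t))$. Increasing $\tau'$, we may assume that the integral of $\psi$ equals $\eta$. For $i\ge0$ let $h_i=\frac12(1+2^{-i})$ and $r_i=4+2^{1-i}$, and define $\tau_i$ by $\int_{\tau_i}^{\tau''}\psi\,dt=h_i\eta$. Set
\[
\mu_i(t):=|B_{r_i}\cap\{u(\cdot,t)<h_i\ell(t)\}|,\qquad X_i:=\int_{\tau_i}^{\tau''}\psi\mu_i\,dt\le\nu_0 .
\]
Choose a cutoff $\zeta_i$ that equals $1$ on $B_{r_{i+1}}\times[\tau_{i+1},\tau'']$, vanishes if $|x|\ge r_i$ or $t\le\tau_i$, and satisfies $|\nabla\zeta_i|\le2^i$ and $|\partial_t\zeta_i|\le2^{i+2}\psi/\eta$. Let $w_i=(1-u/(h_i\ell))_+\zeta_i^q$. Replacing $\ell$ by $h_i\ell$ changes $\psi$ and $\psi^-$ by bounded factors, so Lemma \ref{energy} gives
\[
\sup_t\int w_i^2\,dx+\iint\psi^-|\nabla w_i|^p\,dx\,dt\le\gamma^{i+1}X_i .
\]
For $t\ge\tau_{i+1}$ we have $w_i\ge2^{-i-2}$ on the set measured by $\mu_{i+1}(t)$. Apply at each time the Gagliardo--Nirenberg inequality
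$\int w_i^{p(n+2)/n}\le\gamma\,(\int w_i^2)^{p/n}\int|\nabla w_i|^p$. We obtain
\[
S:=\sup_{t\ge\tau_{i+1}}\mu_{i+1}\le\gamma^{i+1}X_i,\qquad
Z:=\int_{\tau_{i+1}}^{\tau''}\psi^-\mu_{i+1}\,dt\le\gamma^{i+1}X_i^{1+\frac pn}.
\]
To estimate $X_{i+1}$, use \eqref{good} outside $E_\ell$. On $E_\ell$ use the Cauchy--Schwarz inequality and $\ell^{p-2}\le\psi^-$. Since $X_i\le1$, this yields
\[
X_{i+1}\le2Z+(\E(\ell)S)^{1/2}Z^{1/2}\le\gamma^{i+1}X_i^{1+\frac p{2n}} .
\]
Hence $X_i\to0$ if $\nu_0$ is small \cite[Chapter I, Lemma 4.1]{DiB}. Thus $u\ge\ell/2$ a.e.\ in $B_4\times(\lim\tau_i,\tau'')$. Continuity in $L^2$ gives the same bound at $\tau''$.
\end{proof}

\subsection{Auxiliary solution}

Let $D:=B_2\times(0,t_1)$ and extend $f$ by zero outside $B_1$.

\begin{lemma}\label{aux}
There is $v\in C([0,t_1];L^2(B_2))\cap L^q(0,t_1;W_0^{1,q}(B_2))$ with $v(\cdot,0)=f$ and $0\le v\le u$ in $D$, such that for all $\lambda\ge0$ and $t\in[0,t_1]$
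\begin{gather}
\tau\mapsto\int_{B_2}(v(x,\tau)-\lambda)_+\,dx\quad\text{is non-increasing},\label{v1}\\
\iint_{D\cap\{v\le\lambda\}}\varphi(x,\tau,|\nabla v|)\,dx\,d\tau\le\gamma\lambda,\label{v2}\\
\int_{B_2}v(x,t)\,dx\ge\frac78|B_1|-\gamma\int_0^t\!\!\int_{B_2}g(x,\tau,|\nabla v|)\,dx\,d\tau .\label{v3}
\end{gather}
\end{lemma}

\begin{proof}
We omit the arguments $(x,t)$. Put
\[
\mathbb G(\xi):=\frac{K_1}2g(|\xi|)\frac\xi{|\xi|},\qquad \mathbf e:=\mathbb A(\nabla u)-\mathbb G(\nabla u),\qquad H(y):=\min\{y_+,1\}^{q-1}.
\]
By \eqref{str}, $\mathbf e\cdot\nabla u\ge\frac{K_1}2\varphi(|\nabla u|)$ and $|\mathbf e|\le\gamma g(|\nabla u|)$. For $\varepsilon>0$ define
\[
\mathbb B(\xi):=\mathbb G(\xi)+H\Big(\frac{\mathbf e\cdot\xi}{\mathbf e\cdot\nabla u}\Big)\mathbf e
+\varepsilon(|\xi|-|\nabla u|)_+^{q-1}\frac\xi{|\xi|},
\]
where the middle term is zero at points with $\nabla u=0$. Each term is the gradient of a convex $C^1$ function of $\xi$ and vanishes at $\xi=0$. So $\mathbb B$ is a monotone Carath\'eodory field, and by construction $\mathbb B(\nabla u)=\mathbb A(\nabla u)$. The modulus of the middle term is at most
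\[
\gamma g(|\nabla u|)\min\{1,|\xi|/|\nabla u|\}^{q-1}\le\gamma g(|\xi|).
\]
Therefore
\begin{equation}\label{B}
\begin{aligned}
\mathbb B(\xi)\cdot\xi&\ge\tfrac{K_1}2\varphi(|\xi|)+\varepsilon(|\xi|-|\nabla u|)_+^q,\\
|\mathbb B(\xi)|&\le\gamma g(|\xi|)+\varepsilon(|\xi|-|\nabla u|)_+^{q-1}.
\end{aligned}
\end{equation}
In particular, $|\mathbb B(\xi)|\le c(1+|\xi|^{q-1})$ and $\mathbb B(\xi)\cdot\xi\ge c^{-1}|\xi|^q-F$ for some finite $c$, where $F=\varepsilon|\nabla u|^q\in L^1(D)$. Also $W_0^{1,q}(B_2)\subset L^2(B_2)$. For a monotone field with these properties and $f\in L^2(B_2)$, the theory of monotone operators \cite[Chapter 2]{Lio} provides a solution, in the stated class, of
\[
v_t=\dv\mathbb B(x,t,\nabla v)\ \text{ in }D,\qquad v(\cdot,0)=f .
\]
Testing with the negative part of $v$ gives $v\ge0$. The function $u$ is a super-solution of this same equation. Testing the difference with $(v-u)_+$ and using monotonicity gives $v\le u$.

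Testing with $\min\{(v-\lambda)_+/h,1\}$ and letting $h\to0$ gives \eqref{v1}. Testing with $\min\{v,\lambda\}$ gives \eqref{v2}, because $\int f\,dx=|B_1|$. Testing with $v$ gives $\varepsilon\iint_D(|\nabla v|-|\nabla u|)_+^q\le\int f^2$. By H\"older's inequality,
\[
\varepsilon\iint_D(|\nabla v|-|\nabla u|)_+^{q-1}dx\,dt\le(\varepsilon|D|)^{\frac1q}\Big(\int f^2dx\Big)^{1-\frac1q}.
\]
Fix $\varepsilon$ so that the right-hand side is at most $|B_1|/8$. Then the test function $\min\{1,2-|x|\}$ and \eqref{B} give \eqref{v3}. None of the constants $\gamma$ depends on $\varepsilon$.
\end{proof}

\section{Expansion of positivity}\label{s3}

The next theorem turns information in measure along a level into a pointwise bound.

\begin{theorem}\label{exp}
For $\beta,\eta\in(0,1]$ there is $\lambda_*=\lambda_*(\beta,\eta)\in(0,1)$, depending also on the data, with the following property. If a level $k$ on $[\tau',\tau'']$ satisfies \eqref{meas} and
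\begin{equation}\label{clock}
\int_{\tau'}^{\tau''}\omega(t)\,dt\ge2\eta,\qquad\omega(t):=\min_{\lambda_*\le\lambda\le1}\psi(t,\lambda k(t)),
\end{equation}
then $u(\cdot,\tau'')\ge\lambda_*k(\tau'')$ a.e.\ in $B_4$.
\end{theorem}

\begin{proof}
Let $\nu:=\nu_0/8$, with $\nu_0$ from Lemma \ref{DG}, and let $\zeta(x):=\min\{1,(7-|x|)_+\}$. An integer $J$ and a number $\lambda_0\in(0,1)$ will be fixed in Step 2. For $0\le j\le J+1$ put
\[
\ell_j:=2^{-j}\lambda_0k,\qquad z_j:=(1-u/\ell_j)_+,\qquad Y_j(t):=\int z_j^2(x,t)\zeta^q\,dx .
\]
The functions $Y_j$ are continuous and $Y_j\le Y_{j-1}\le|B_7|$.

\emph{Step 1: a gradient bound at a fixed time.} We claim that there is $c>0$, depending only on $n,p,q,\beta,\nu$, such that for $j\ge1$ and a.a.\ $t$ with $Y_j(t)\ge\nu$
\begin{equation}\label{iso}
(Y_{j-1}(t)-Y_j(t))^{p-1}\int|\nabla z_j|^p\zeta^q\,dx\ge c .
\end{equation}
Fix $r\in[6,7)$ with $|B_7\setminus B_r|\le\nu/2$. The function $w=\min\{z_j,\frac12\}$ satisfies $w\ge z_j^2/2$, so $\int_{B_r}w\,dx\ge\nu/4$. By \eqref{meas}, $w$ vanishes on a subset of $B_2$ of measure at least $\beta$. Its gradient vanishes a.e.\ outside $S=\{\ell_j/2<u<\ell_j\}$. On $S$, with $y=u/\ell_j\in(\frac12,1)$, we have
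\[
z_{j-1}^2-z_j^2=y-\tfrac34y^2\ge\tfrac14 .
\]
Hence $\int_S\zeta^q\,dx\le4(Y_{j-1}-Y_j)$. The inequalities of Poincar\'e and H\"older now give
\[
\frac\nu4\le\frac\gamma\beta\int_{B_r}|\nabla w|\,dx
\le\frac{\gamma}{\beta(7-r)^q}\Big(\int|\nabla z_j|^p\zeta^qdx\Big)^{\frac1p}(Y_{j-1}-Y_j)^{1-\frac1p},
\]
which proves \eqref{iso}.

\emph{Step 2: choice of the constants.} Let $h:=|B_7|/J$. Suppose that
\begin{equation}\label{stuck}
Y_j\ge\nu\quad\text{and}\quad Y_{j-1}-Y_j\le2h\quad\text{on an interval }(t',t).
\end{equation}
By Lemma \ref{energy}, \eqref{iso} and \eqref{good},
\begin{align*}
Y_j(t)-Y_j(t')&\le\gamma_1\int_{t'}^t\psi(\tau,\ell_j)\,d\tau-c_1h^{1-p}\int_{(t',t)\setminus E_{\ell_j}}\psi(\tau,\ell_j)\,d\tau\\
&\le-(c_1h^{1-p}-\gamma_1)\int_{t'}^t\psi(\tau,\ell_j)\,d\tau+c_1h^{1-p}\E(\ell_j),
\end{align*}
where $c_1,\gamma_1>0$ do not depend on $j$, $J$ or $\lambda_0$. First fix $J$ so large that $h\le\nu$ and $c_1h^{1-p}-\gamma_1\ge2|B_7|/\eta$. Then take $\lambda_0$ from Lemma \ref{bad} with $\varepsilon=\min\{1,h^p/c_1\}$. Finally set $\lambda_*:=2^{-J-2}\lambda_0$. With these choices, \eqref{stuck} implies
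\begin{equation}\label{drop}
Y_j(t)\le Y_j(t')+h-\frac{2|B_7|}\eta\int_{t'}^t\omega\,d\tau .
\end{equation}

\emph{Step 3: induction on the level.} For $0\le j\le J$ define $\tau_j$ by $\int_{\tau'}^{\tau_j}\omega\,dt=j\eta/J$, and let $y_j:=\max\{|B_7|-jh,2\nu\}$. We claim that
\begin{equation}\label{ind}
Y_j\le y_j\quad\text{on }[\tau_j,\tau''].
\end{equation}
This is clear for $j=0$. Assume it for $j-1$, and suppose that $Y_j(t)>y_j$ for some $t\ge\tau_j$. Let $(t',t]$ be the largest subinterval of $(\tau_{j-1},t]$ ending at $t$ on which $Y_j>y_j-h$. Since $y_j-h\ge\nu$ and $y_{j-1}\le y_j+h$, condition \eqref{stuck} holds there.

If $t'>\tau_{j-1}$, then $Y_j(t')=y_j-h$, and \eqref{drop} gives $Y_j(t)\le y_j$. If $t'=\tau_{j-1}$, then $Y_j(t')\le Y_{j-1}(t')\le y_j+h$ and $\int_{t'}^t\omega\,d\tau\ge\eta/J$, so \eqref{drop} again gives $Y_j(t)\le y_j$. This contradiction proves \eqref{ind}.

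\emph{Step 4: conclusion.} We have $y_J=2\nu$, and $z_J>\frac12$ wherever $u<\ell_{J+1}$. Hence
\[
|B_6\cap\{u(\cdot,t)<\ell_{J+1}(t)\}|\le4Y_J(t)\le\nu_0\quad\text{for }t\in[\tau_J,\tau''].
\]
Moreover $\E(\ell_{J+1})\le1$, and $\int_{\tau_J}^{\tau''}\psi(t,\ell_{J+1})\,dt\ge\eta$ by \eqref{clock}. Lemma \ref{DG} gives $u(\cdot,\tau'')\ge\frac12\ell_{J+1}(\tau'')=\lambda_*k(\tau'')$ in $B_4$.
\end{proof}

\section{Weak Harnack inequality, proof of Theorem \ref{main}}\label{s4}

\subsection{Measure of the positivity set}

Let $v$ be the function from Lemma \ref{aux}, extended by zero outside $B_2$, and let $\mu(t,\lambda):=|\{v(\cdot,t)>\lambda\}|$. The next two estimates will show that the mass of $v$ can neither stay concentrated nor leave $B_2$ too quickly.

\begin{lemma}\label{tail}
There is $\epsilon\in(0,1)$, depending only on the data, such that for $\lambda\ge1$
\begin{align}
\int_0^{t_1}(1+\bar a(t))\,\mu(t,\lambda)\,dt&\le\gamma\lambda^{-1-\epsilon},\label{T1}\\
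\iint_{\{v>\lambda\}}g(x,t,\lambda)\,dx\,dt&\le\gamma\lambda^{-\epsilon}.\label{T2}
\end{align}
\end{lemma}

\begin{proof}
The function $w:=\min\{(2v/\lambda-1)_+,1\}$ equals $1$ on $\{v>\lambda\}$. By \eqref{v2},
\begin{equation}\label{w}
\iint_D|\nabla w|^p\,dx\,dt\le\gamma\lambda^{1-p},\qquad\iint_D a|\nabla w|^q\,dx\,dt\le\gamma\lambda^{1-q}.
\end{equation}
Define $r$ by $r^n=2\sup_t\mu(t,\lambda/2)$. We may assume $r>0$. By \eqref{v1} we have $\int v\,dx\le|B_1|$, so $r^n\le\gamma/\lambda$. Divide $\mathbb R^n$ into cubes $K$ of edge $r$. At each time, $w$ vanishes on at least half of each cube. Poincar\'e's inequality gives
\begin{equation}\label{cube}
\int_Kw^p\,dx\le\gamma r^p\int_K|\nabla w|^p\,dx,\qquad\int_Kw^q\,dx\le\gamma r^q\int_K|\nabla w|^q\,dx .
\end{equation}
Summing over $K$ and using \eqref{w} and $(\bar a-M)_+\le a$, we obtain
\begin{equation}\label{pq}
\int_0^{t_1}\mu(t,\lambda)\,dt\le\gamma\lambda^{1-p-\frac pn},\qquad
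\int_0^{t_1}(\bar a-M)_+\,\mu(t,\lambda)\,dt\le\gamma\lambda^{1-q-\frac qn}.
\end{equation}
By \eqref{range}, $\chi:=n(p-2)+p>0$, and therefore $q-1+\frac qn>p-1+\frac pn=1+\frac\chi n>1$.

\emph{Case $(i)$.} Since $v\le u$, we can interpolate between \eqref{Hi} and \eqref{pq}:
\[
M\int_0^{t_1}\mu(t,\lambda)\,dt\le M\big(NM^{-1/\vartheta}\lambda^{-s}\big)^\vartheta\big(\gamma\lambda^{1-p-\frac pn}\big)^{1-\vartheta}\le\gamma\lambda^{-m},
\]
where $m:=\vartheta s+(1-\vartheta)(p-1+\frac pn)$. By \eqref{theta} we have $\vartheta<\frac p{n+p}$, and by hypothesis $s\ge n(2-p)/p=1-\chi/p$. Hence
\[
m=q-2+(1-\vartheta)\frac{n+p}n>q-1,\qquad
m-1\ge\chi\Big(\frac{1-\vartheta}n-\frac\vartheta p\Big)>0 .
\]
Since $a\le\bar a\le(\bar a-M)_++M$, both \eqref{T1} and \eqref{T2} follow.

\emph{Case $(ii)$.} Now $M\le N$, so \eqref{pq} gives \eqref{T1} and handles the term $\lambda^{p-1}$ in \eqref{T2}. For the other term, note that $a\le\inf_{K\cap B_2}a(\cdot,t)+\gamma Mr^\alpha$ on $K\cap B_2$, and that $w^q\le w^p$. So \eqref{cube} gives
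\[
\int_{K\cap B_2}aw^q\,dx\le\gamma r^q\int_{K\cap B_2}a|\nabla w|^q\,dx+\gamma Mr^{p+\alpha}\int_{K\cap B_2}|\nabla w|^p\,dx .
\]
From \eqref{v1} we have $\int v^\sigma dx\le\int f^\sigma dx$ at all times. For $\sigma>1$ this uses the identity $v^\sigma=\sigma(\sigma-1)\int_0^\infty(v-y)_+y^{\sigma-2}dy$. Consequently $r^n\le\gamma\lambda^{-\sigma}\fint_{B_1}f^\sigma dx$. With $\kappa:=n(q-p)/\sigma$, condition \eqref{Hii} yields $Mr^\kappa\le\gamma\lambda^{p-q}$. Summing over $K$ and using \eqref{w}, we get
\[
\lambda^{q-1}\iint_{\{v>\lambda\}}a\,dx\,dt\le\gamma r^q+\gamma Mr^{p+\alpha}\lambda^{q-p}\le\gamma\big(r^q+r^{p+\alpha-\kappa}\big).
\]
Since $\kappa<p+\alpha$ and $r^n\le\gamma/\lambda$, this proves \eqref{T2}.
\end{proof}

\begin{proposition}\label{pos}
Let $c_0:=2^{-n-2}$. There is $\delta\in(0,1)$ and, for each $\eta\in(0,\delta]$, a number $\beta(\eta)\in(0,1]$, both otherwise depending only on the data, such that
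\[
|B_2\cap\{u(\cdot,t)\ge c_0k\}|\ge\beta(\eta)
\]
whenever $0<k\le1$, $0<t\le t_1$ and $\eta\le\Theta(t,k)\le\delta$.
\end{proposition}

\begin{proof}
By \eqref{scale} it suffices to consider $k=1$. For every $\Lambda>0$,
\[
g(x,\tau,|\nabla v|)\le\Lambda^{-1}\varphi(x,\tau,|\nabla v|)+g(x,\tau,\Lambda).
\]
Let $\lambda\ge1$ and $\lambda_j=2^j\lambda$. Use this inequality with $\Lambda=\lambda^2$ on $\{v\le\lambda\}$, and with $\Lambda=\lambda_j^{1+\epsilon/q}$ on $\{\lambda_j<v\le2\lambda_j\}$. By \eqref{v2} and \eqref{T2},
\begin{align*}
\int_0^t\!\!\int_{B_2}g(x,\tau,|\nabla v|)\,dx\,d\tau
&\le\frac\gamma\lambda+\gamma\lambda^{2(q-1)}\Theta(t,1)+\gamma\sum_{j\ge0}\Big(\lambda_j^{-\frac\epsilon q}+\lambda_j^{\frac{\epsilon(q-1)}q-\epsilon}\Big)\\
&\le\gamma\lambda^{-\frac\epsilon q}+\gamma\lambda^{2(q-1)}\delta .
\end{align*}
Choose first $\lambda$ large and then $\delta$ small. Then \eqref{v3} gives $\int v(x,t)\,dx\ge\frac34|B_1|$.

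Next, for $h\ge1$, \eqref{v1} and \eqref{T1} give
\[
\Theta(t,1)\int(v(x,t)-h)_+\,dx\le\int_0^t(1+\bar a(\tau))\int_h^\infty\mu(\tau,y)\,dy\,d\tau\le\gamma h^{-\epsilon}.
\]
Since $\Theta(t,1)\ge\eta$, we can fix $h=h(\eta)$ so that $\int(v(x,t)-h)_+dx\le\frac14|B_1|$. Then
\[
\tfrac12|B_1|\le\int\min\{v(x,t),h\}\,dx\le c_0|B_2|+h\,|\{v(\cdot,t)\ge c_0\}| .
\]
As $c_0|B_2|=\frac14|B_1|$ and $v\le u$, the assertion holds with $\beta(\eta)=\min\{1,|B_1|/(4h)\}$.
\end{proof}

In the normalized variables, \eqref{window} reads
\begin{equation}\label{win}
1\le\frac{t_1}{b_1}+\frac{R(t_1)}{b_2}\le2 .
\end{equation}
We must bound $u(\cdot,t_1)$ from below in $B_4$ by a positive constant depending only on the data. In each case we apply Theorem \ref{exp} with $\tau''=t_1$ to a level supplied by Proposition \ref{pos}.

\subsection{Proof of Theorem \ref{main} in the case $q\le2$}

Take $b_1=b_2=\delta/2$, so that $\delta/2\le\Theta(t_1,1)\le\delta$. Define $\tau'$ by $\Theta(\tau',1)=\delta/4$. The constant level $c_0$ satisfies \eqref{meas} on $[\tau',t_1]$ with $\beta=\beta(\delta/4)$. Since $\psi(t,\cdot)$ is non-increasing, $\omega(t)\ge\psi(t,1)$, and \eqref{clock} holds with $\eta=\delta/8$. Therefore $u(\cdot,t_1)\ge c_0\lambda_*(\beta(\delta/4),\delta/8)$ in $B_4$.

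\subsection{Proof of Theorem \ref{main} in the case $p>2$}

Here and in the next subsection put $\bar\lambda:=\lambda_*(\beta(\delta/2),1)$ and $c_2:=(c_0\bar\lambda)^{q-2}$. When $q>2$ we have $\psi(t,\lambda c_0k)\ge c_2\psi(t,k)$ for $\bar\lambda\le\lambda\le1$. Proposition \ref{pos} and Theorem \ref{exp}, applied to $c_0k$, therefore give the following statement for any level $k$ on $[\tau',t_1]$:
\begin{equation}\label{long}
\begin{gathered}
\text{if }\ \frac\delta2\le\Theta(t,k(t))\le\delta\ \text{ on }[\tau',t_1]\ \text{ and }\ \int_{\tau'}^{t_1}\psi(t,k(t))\,dt\ge\frac2{c_2},\\
\text{then }\ u(\cdot,t_1)\ge c_0\bar\lambda\,k(t_1)\ \text{ in }B_4 .
\end{gathered}
\end{equation}

Let $p>2$ and $b_1=b_2=b\ge1$, so that $b\le\Theta(t_1,1)\le2b$. Define $\tau'$ by $\Theta(\tau',1)=\delta$, and for $t\in[\tau',t_1]$ define $k(t)$ by $\Theta(t,k(t))=\delta$. The function $k$ is decreasing and $k(\tau')=1$. Since $k^{q-2}\Theta(t,1)\le\Theta(t,k)\le k^{p-2}\Theta(t,1)$ for $k\le1$,
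\[
\Big(\frac\delta{2b}\Big)^{\frac1{p-2}}\le k(t_1)\le\Big(\frac\delta b\Big)^{\frac1{q-2}} .
\]
On $[\tau',t_1]\times[k(t_1),1]$ the function $\Theta$ is Lipschitz and $\partial_k\Theta$ has a positive lower bound. Hence $k$ is Lipschitz. Differentiating its defining identity gives $\psi(t,k)=-k'\partial_k\Theta\ge-(p-2)\delta k'/k$ a.e. Thus
\[
\int_{\tau'}^{t_1}\psi(t,k(t))\,dt\ge\frac{p-2}{q-2}\,\delta\log\frac b\delta .
\]
Fix $b$ so that the right-hand side is at least $2/c_2$. Then \eqref{long} gives the required bound.

\subsection{Proof of Theorem \ref{main} in the case $p\le2<q$}

Fix $b_2\ge1$ with $\frac\delta2\log\frac{b_2}\delta\ge\frac2{c_2}$, and then set
\[
k_0:=\Big(\frac\delta{4b_2}\Big)^{\frac1{q-2}},\qquad b_1:=\frac\delta4k_0^{2-p}.
\]
By \eqref{win}, $t_1\le2b_1$ and $R(t_1)\le2b_2$. Since $p\le2$, it follows that
\begin{equation}\label{mix}
k^{p-2}t_1\le\frac\delta2\quad\text{for all }k\ge k_0,\qquad k_0^{q-2}R(t_1)\le\frac\delta2 .
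\end{equation}
Also by \eqref{win}, either $t_1\ge b_1/2$ or $R(t_1)\ge b_2/2$.

Suppose that $t_1\ge b_1/2$. Then $\delta/16\le\Theta(t,k_0)\le\delta$ on $[t_1/2,t_1]$. So the constant level $c_0k_0$ satisfies \eqref{meas} there with $\beta=\beta(\delta/16)$. For this level $\omega\ge k_0^{p-2}$, and \eqref{clock} holds with $\eta=\delta/32$. Hence $u(\cdot,t_1)\ge c_0k_0\lambda_*(\beta(\delta/16),\delta/32)$ in $B_4$.

Suppose that $R(t_1)\ge b_2/2$. Choose $\tau'$ with $R(\tau')=\delta/2$ and put
\[
k(t):=\Big(\frac\delta{2R(t)}\Big)^{\frac1{q-2}}\in[k_0,1],\qquad\tau'\le t\le t_1 .
\]
This is a level, and $\delta/2\le\Theta(t,k(t))\le\delta$ by \eqref{mix}. Moreover,
\[
\int_{\tau'}^{t_1}\psi(t,k(t))\,dt\ge\frac\delta2\int_{\tau'}^{t_1}\frac{R'}R\,dt\ge\frac\delta2\log\frac{b_2}\delta\ge\frac2{c_2}.
\]
By \eqref{long}, $u(\cdot,t_1)\ge c_0\bar\lambda k_0$ in $B_4$. Returning to the original variables, we obtain \eqref{wh} in all cases. \qed

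\section{Bounded solutions, proof of Theorem \ref{harnack}}\label{s5}

Let $b_1,b_2,C$ be the constants of Theorem \ref{main}$(ii)$ for $\sigma=n$ and $d=(2L)^{q-p}$. Any function $w=\pm(u-\text{const})$ solves an equation with the structure \eqref{str}. Taking for $f$ a multiple of $w(\cdot,\tau)$, we obtain the following for $r\le1$ and $h>0$:
\begin{itemize}
\item[$(W)$] if $0\le w\le2L$ in $B_{8r}(y)\times(\tau,t)\Subset\Omega_T$, $\fint_{B_r(y)}w(x,\tau)\,dx\ge h$ and $1\le\int_\tau^t\Gamma_{y,r,h}\le2$, then $w(\cdot,t)\ge h/C$ in $B_{4r}(y)$.
\end{itemize}
We also need to compare different scales. Let $B_{8r}(y)\subset B_{8\rho}(x)$, $\rho\le1$ and $k\le2L$. The suprema of $a(\cdot,t)$ over the two balls differ by at most $A(16\rho)^\alpha$. Since $q\le p+\alpha$, we have $\rho^{\alpha-q}k^{q-2}\le\gamma\rho^{-p}k^{p-2}$. Hence, with $\gamma_0$ depending only on the data,
\begin{equation}\label{cmp}
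\Gamma_{x,\rho,k}\le\gamma_0\max_{m\in\{p,q\}}\Big\{\Big(\frac kh\Big)^{m-2}\Big(\frac r\rho\Big)^m\Big\}\,\Gamma_{y,r,h}.
\end{equation}

\subsection{H\"older continuity}

Fix $(y,t)\in\Omega_T$. Put $k_j=(1-\frac1{2C})^jL$, $\rho_j=\varepsilon^j\rho_0$ and $\Gamma_j=\Gamma_{y,\rho_j,k_j}$. By \eqref{cmp} we can fix $\varepsilon\le\frac12$, depending only on the data, so that $\Gamma_{j+1}\ge2\Gamma_j$. Define $\tau_j$ by $\int_{\tau_j}^t\Gamma_j=2$, and let $Q_j=B_{8\rho_j}(y)\times(\tau_j,t)$. Since $\Gamma_0\ge L^{p-2}/(b_1\rho_0^p)$, these cylinders are well defined and compactly contained in $\Omega_T$ for small $\rho_0\le1$, locally uniformly in $(y,t)$.

We claim that the oscillation of $u$ in $Q_j$ is at most $2k_j$. This is clear for $j=0$. Suppose that $l\le u\le l+2k_j$ in $Q_j$. One of the functions $u-l$ and $l+2k_j-u$ has mean at least $k_j$ over $B_{\rho_j}(y)$ at time $\tau_j$. Since $\int_{\tau_{j+1}}^t\Gamma_j\le1$, property $(W)$ shows that this function is at least $k_j/C$ in $Q_{j+1}$. So the oscillation in $Q_{j+1}$ is at most $2k_j-k_j/C=2k_{j+1}$, which proves the claim.

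Finally, $a$ is locally bounded, so $t-\tau_j\ge2/\sup\Gamma_j$ is bounded below by a geometric sequence. Local H\"older continuity follows.

\subsection{Harnack inequality}

We use a chain of points in the manner of Krylov and Safonov \cite{KS}. Write $\Gamma=\Gamma_{x_0,\rho,k}$. By $(W)$, it suffices to find $\tau\in[t_-,t_0]$ with $\fint_{B_\rho(x_0)}u(x,\tau)\,dx\ge k$; the theorem then holds with $C_1=C/c$. Suppose that no such $\tau$ exists.

Recall that $\chi=n(p-2)+p>0$, and put
\[
h_j:=\Big(1+\frac1{4C}\Big)^ju(x_0,t_0),\qquad r_j:=\rho\Big(\frac{2k}{h_j}\Big)^{\frac1n},\qquad e_j:=2\gamma_0\Big(\frac{r_j}\rho\Big)^\chi .
\]
Fix $c\in(0,1)$ so small that $\sum8r_j<\rho$ and $\sum e_j<\frac12$. Starting from $(x_0,\tau_0)=(x_0,t_0)$, we construct points $(x_j,\tau_j)$ with $t_-<\tau_j\le t_0$ and
\[
u(x_j,\tau_j)\ge h_j,\qquad|x_j-x_0|\le\sum_{i<j}8r_i,\qquad\int_{\tau_j}^{t_0}\Gamma\,dt\le\sum_{i<j}e_i .
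\]
Given the $j$-th point, we have $B_{8r_j}(x_j)\subset B_\rho(x_0)$. Let $\Gamma_j=\Gamma_{x_j,r_j,h_j/2}$. By \eqref{cmp}, $\Gamma\le\frac12e_j\Gamma_j$. Since $\int_{t_-}^{\tau_j}\Gamma\,dt>e_j$, there is $\tau\in(t_-,\tau_j)$ with $\int_\tau^{\tau_j}\Gamma_j\,dt=2$. For this $\tau$ we have $\int_\tau^{\tau_j}\Gamma\,dt\le e_j$.

Assume that $u\le h_{j+1}$ in $B_{8r_j}(x_j)\times(\tau,\tau_j)$. Then $w=h_{j+1}-u$ satisfies $0\le w\le2h_j\le2L$ there, and
\[
\fint_{B_{r_j}(x_j)}w(x,\tau)\,dx\ge h_{j+1}-k\Big(\frac\rho{r_j}\Big)^n\ge\frac{h_j}2 .
\]
By $(W)$, $w(x_j,\tau_j)\ge h_j/(2C)$. But $w(x_j,\tau_j)\le h_{j+1}-h_j=h_j/(4C)$. So this cylinder contains a point where $u>h_{j+1}$, and we take it as $(x_{j+1},\tau_{j+1})$.

Since $h_j\to\infty$, the construction contradicts the boundedness of $u$. \qed

\section{Sharpness, proof of Proposition \ref{sharp}}\label{s6}

\subsection{The exponent $s_*$}

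The example is modelled on the elliptic one in \cite{BHHK}. Let $a(x)=(x_1)_+^\alpha$, where $x_1$ now denotes the first coordinate. For $j\in\mathbb N$ define $\phi_j(y)\in(0,1]$ and $U_j$ by
\[
\phi_j^{p-1}+j\,y_+^\alpha\phi_j^{q-1}=1,\qquad U_j(y):=\int_y^{17}\phi_j(y')\,dy' .
\]
We have $\phi_j=1$ for $y\le0$, and $\phi_j(y)\to0$ for $y>0$. Hence $U_j\to\max\{-y,0\}$ uniformly on $[-17,17]$.

Given $\rho\le1$, define $k$ by $\rho^{\alpha+p-q}k^{q-p}=j$. The function $u=kU_j(x_1/\rho)$ has constant flux. It is therefore a stationary solution of the model equation in $\Omega=B_{17\rho}$, and $0\le u\le34k$. With $x_0=0$ and $f=u$, as $j\to\infty$ and uniformly in $\rho$,
\begin{equation}\label{fail}
\frac\I k\to\fint_{B_1}\max\{-x_1,0\}\,dx>0,\qquad\frac1k\inf_{B_{4\rho}}u\to0 .
\end{equation}
Let $T=j\rho^pk^{2-p}$. Then
\[
\iint_{\Omega_T}u^s\,dx\,dt\le\gamma j\,k^{s-p+2}\rho^{n+p}
=\gamma\,j^{1+\frac{s-p+2}{q-p}}\rho^{\frac{(\alpha+p-q)(s_*-s)}{q-p}} .
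\]
Since $s<s_*$, this is at most $1$ for a sufficiently small $\rho=\rho_j$. Take $t_0=T/2$. For any fixed $b_1,b_2$ and large $j$, there is $t_1\le t_0+b_1\rho^p\I^{2-p}<T$ satisfying \eqref{window}. By \eqref{fail}, inequality \eqref{wh} fails for large $j$. This proves (a). The same example shows that in case $(ii)$ the constants must depend on $d$.

\begin{remark}
For $p>2$, requiring a long cylinder as in \cite{SSY} does not help. Let
\[
W(x,t)=\Lambda(\rho^p/t)^{\frac1{p-2}}\big(36^2-(x_1/\rho+18)^2\big).
\]
For large $\Lambda=\Lambda(p)$ we have $W_t\ge\Delta_pW$ in $B_{17\rho}\times(0,\infty)$. Also $a|W_{x_1}|^{q-2}W_{x_1}$ is non-increasing in $x_1$. So $W$, and hence $\min\{u,W\}$, is a super-solution of the model equation for all $t>0$. This minimum equals $u$ for small $t$, so \eqref{fail} persists if $t_0$ is small. For $p-2<s<s_*$, the integral of its $s$-th power over $B_{17\rho}\times(0,\infty)$ is at most $\gamma k^{s-p+2}\rho^{n+p}$, which is again at most $1$ for small $\rho$.
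\end{remark}

\subsection{The exponent $\frac{2n}{n+1}$}

Let $a\equiv0$ and $1<p\le\frac{2n}{n+1}$, so that $\kappa:=\frac{n-p}{p-1}\ge n$. The truncated fundamental solution $u_\varepsilon=\min\{1,(\varepsilon/|x|)^\kappa\}$ is a stationary Lipschitz super-solution. Take $x_0=0$, $\rho=1$ and $f=u_\varepsilon$. Since $u_\varepsilon\le1$, condition \eqref{window} forces $t_1-t_0\le2b_1$, and the bounds in $(i)$ and $(ii)$ hold uniformly in $\varepsilon$. Indeed $t_1-t_0\le2b_1\I^{2-p}\to0$, so both hold with $d=1$ for small $\varepsilon$. However,
\[
\frac{\I}{\inf_{B_4}u_\varepsilon}\ge\frac{4^\kappa}{|B_1|}\int_{B_1\setminus B_\varepsilon}|x|^{-\kappa}\,dx\to\infty\quad\text{as }\varepsilon\to0 .
\]
This proves (b). \qed

\end{document}
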